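\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem*{TheoremSN}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\GQ}{G_{\mathbb Q}}
\newcommand{\trho}{\tilde\rho}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Minimal ramification for $p$-groups of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite nilpotent group of odd order with $d$ generators. How many primes have to ramify in a Galois extension of $\Q$ with group $G$? The Boston--Markin conjecture predicts that $d$ are enough, whereas the method of Scholz and Reichardt spends new primes all along a central series of $G$. We show that the number of primes can be bounded in terms of the Pr\"ufer rank $r$ of $G$ alone: $r(d+1+\lceil\log_2r\rceil)$ tame primes suffice, and $d^2$ suffice if $G$ is powerful. In particular, for $p$ odd, the finite quotients of a $p$-adic analytic pro-$p$ group are all realized with a bounded number of ramified primes. We also prove the conjecture itself for the $m$th direct power of $G$, as soon as $m$ exceeds a bound depending only on $r$; for powerful groups $m\geq d$ is enough. This verifies the conjecture for a family of $9$-generator groups of unbounded derived length.
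\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

For a finite group $G$, let $d(G)$ be its minimal number of generators. Let $\ram(G)$ be the least number of primes that ramify in a tamely ramified Galois extension of $\Q$ with group $G$. All the finite groups we realize have odd order, so the infinite place plays no role.

If $p$ is odd and $q$ is any prime, the Dirichlet characters of order dividing $p$ and of $q$-power conductor form a cyclic group. Hence, when $G$ is nilpotent of odd order, at least $d(G)$ primes ramify in every $G$-extension of $\Q$, tame or not. The \emph{minimal ramification problem} asks whether this bound is attained. A positive answer is predicted by a conjecture of Boston and Markin \cite{BM}, which we state in its tame form (see \cite{KS}, \cite{KNS}) for the groups that concern us.

\begin{conjecture}
If $G$ is a finite nilpotent group of odd order, then $\ram(G)=d(G)$.
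\end{conjecture}

The starting point is the following classical result; see \cite[\S2.1]{Serre}.

\begin{TheoremSN}[Scholz, Reichardt, Serre]
If $p$ is odd and $G$ has order $p^n$, then $\ram(G)\leq n$.
\end{TheoremSN}

We recall how it is proved. One climbs a central series of $G$ with factors of order $p$, keeping all decomposition groups cyclic and all ramified primes congruent to $1$ modulo the exponent of $G$. These conditions make the next embedding problem solvable. Its solution need not have cyclic decomposition groups, and one repairs this by twisting with a character ramified at a new prime. Thus each step costs one prime.

Plans \cite{Plans} refined the count. For a $p$-group of class $c$ with lower central series $(\gamma_i)$, his bound is $d(G)+\sum_{i=2}^{c-1}d(\gamma_i/\gamma_{i+1})$, which gives the conjecture in class $2$. Markin and Ullom \cite{MU} treated other base fields, and Schmid \cite{Schmid} obtained a bound for $2$-groups. In another direction, Kisilevsky, Neftin and Sonn \cite{KS}, \cite{Neftin}, \cite{KNS} proved the conjecture for \emph{semiabelian} nilpotent groups. Such a group is a quotient of an iterated wreath product of $d(G)$ cyclic groups, so its derived length is at most $d(G)$. The full conjecture was announced in \cite{CV}, but the argument there is incomplete (see \cite{Plans}), and the problem is recorded as open in \cite{KS} and \cite{KNS}.

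In this work we show that a small set of auxiliary primes, chosen once, can be used again at every step. The resulting bounds do not depend on the order, the class or the derived length of $G$.

\subsection{A sample result}\label{sample}

Let $p$ be odd and, for $n\geq2$, put
$$\Gamma_n=\ker\big(\SL_2(\Z/p^n\Z)\to\SL_2(\F_p)\big).$$
This group has $3$ generators, order $p^{3(n-1)}$ and derived length $\lceil\log_2n\rceil$. For $n\geq3$, the bound of Plans reads $\ram(\Gamma_n)\leq3(n-2)$.

\begin{TheoremSN}
For every odd $p$ and every $n\geq2$, one has $\ram(\Gamma_n\times\Gamma_n\times\Gamma_n)=9$. In particular $\ram(\Gamma_n)\leq9$.
\end{TheoremSN}

The first assertion is the conjecture for these groups. They are not semiabelian when $n>2^9$.

\subsection{Motivation}\label{motivation}

The groups $\Gamma_n$ are a demanding test for the conjecture. Suppose that a single finite set $S$ of primes different from $p$ realized all of them. The Galois group of the maximal pro-$p$ extension of $\Q$ unramified outside $S$ is finitely generated, so by compactness it would map onto an open subgroup of $\SL_2(\Z_p)$. This is forbidden by Conjecture~5a of Fontaine and Mazur \cite{FM}. Accordingly, the tame $p$-adic Lie extensions of Hajir, Larsen, Maire and Ramakrishna \cite{HLMR} are built by allowing a further prime to ramify at each step.

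Taken together, the two conjectures predict that the \emph{set} of ramified primes has to move with $n$, while its \emph{size} can stay bounded. We prove the second half of this prediction for every $p$-adic analytic pro-$p$ group with $p$ odd.

\section{Presentation of results}

\subsection{Two definitions}

\begin{defi}
The \emph{(Pr\"ufer) rank} of a finite group $G$ is the maximum of $d(H)$ over the subgroups $H$ of $G$. For a pro-$p$ group one takes the supremum over closed subgroups.
\end{defi}

\begin{defi}
For $p$ odd, a finite $p$-group $G$ is \emph{powerful} if $[G,G]$ is contained in the subgroup $G^p$ generated by the $p$th powers. We call a nilpotent group of odd order powerful if its Sylow subgroups are.
\end{defi}

To avoid confusion with $G^p$, we write $G^{\times m}$ for the direct product of $m$ copies of $G$.

\subsection{When $G$ has bounded rank}

\begin{Theorem}\label{thmA}
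Let $G$ be a non-trivial finite nilpotent group of odd order, of rank $r$, and put $d=d(G)$. Then
$$\ram(G)\leq r\big(d+1+\lceil\log_2r\rceil\big).$$
\end{Theorem}

\begin{coro}\label{analytic}
Let $p$ be odd and let $\Gamma$ be a $p$-adic analytic pro-$p$ group. Then $\ram(\Gamma/U)$ is bounded as $U$ runs through the open normal subgroups of $\Gamma$.
\end{coro}

\subsection{When $G$ is powerful}

Here we obtain the exact value for direct powers, and a bound for $G$ in terms of $d(G)$ only.

\begin{Theorem}\label{thmB}
Let $G$ be a non-trivial powerful nilpotent group of odd order, and put $d=d(G)$. Then
$$\ram(G^{\times m})=dm=d(G^{\times m})\qquad\text{for every }m\geq d.$$
In particular $\ram(G)\leq d^2$.
\end{Theorem}

\subsection{Direct powers in general}

The ramification of direct powers was studied by Bary-Soroker and Schlank \cite{BSS} for groups realized by branched coverings of the line, such as the symmetric groups. For nilpotent groups we have the following statement, in which the threshold is independent of the order of the group.

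\begin{Theorem}\label{thmC}
For every $r\geq1$ there is an integer $m(r)$ with the following property. If $G$ is a finite nilpotent group of odd order and of rank at most $r$, then
$$\ram(G^{\times m})=d(G^{\times m})\qquad\text{for every }m\geq m(r).$$
\end{Theorem}

\begin{rema}
We do not prove the conjecture in general. For $\Gamma_n$ itself it predicts $3$ primes, and we obtain $9$. Nor do we treat groups of even order: Lemma~\ref{chebotarev} below fails for $p=2$ because of quadratic reciprocity.
\end{rema}

\subsection{Strategy of the proofs and outline}\

\medskip

$\bullet$ \emph{Powerful subgroups} (Part \ref{partI}). By a theorem of Lubotzky and Mann, a $p$-group of rank $r$ has a powerful normal subgroup $N$ of small index. Below $N^p$ there is a central series, as long as one likes, in which every factor is generated by a $p^k$th power of one of at most $r$ elements $g_j$. These elements only matter modulo $N^p$.

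\medskip

$\bullet$ \emph{The choice of the primes} (Part \ref{partII}). In the Scholz--Reichardt method, the Frobenius of each ramified prime is a power of a generator of its inertia group. At the auxiliary primes we impose the opposite condition: inertia is generated by a power of Frobenius. Such a condition can be restored at each step with the character of the prime itself, so it calls for no further primes.

\medskip

$\bullet$ \emph{The strategy} (Part \ref{partIII}). Let $t$ be an auxiliary prime whose Frobenius is $g_j$ modulo $N^p$. Whenever the current central factor is generated by a power of $g_j$, it lies in the group generated by this Frobenius. We may then twist by the character of conductor $t$, and the decomposition group at $t$ stays cyclic. So $t$ can do the work of a new prime at all these steps. For Theorems \ref{thmB} and \ref{thmC}, the primes that generate one direct factor serve as auxiliary primes for the others.

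\medskip

Two ideas here come from the deformation theory of Galois representations. Our primes $t$ resemble those of Taylor and Wiles \cite{TW}: they are congruent to $1$ modulo a high power of $p$, and inertia may move inside an abelian group containing Frobenius. The use of a fixed finite set of auxiliary primes to correct every stage of a lifting process goes back to Ramakrishna \cite{Ram}.

\part{Groups of bounded rank}\label{partI}

From now on $p$ is an odd prime, and $\Phi(G)=G^p[G,G]$ is the Frattini subgroup of the finite $p$-group $G$. A homomorphism to $G$ is onto as soon as it is onto modulo $\Phi(G)$.

\section{Powerful subgroups and central series}

We need two results of Lubotzky and Mann \cite{LM}, which we quote from the book \cite{DDMS}.

\begin{theo}[\cite{DDMS}, Theorem 2.13]\label{LM1}
A finite $p$-group of rank $r\geq1$ has a powerful characteristic subgroup of index at most $p^{r\lceil\log_2r\rceil}$.
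\end{theo}

\begin{theo}[\cite{DDMS}, Theorem 2.7]\label{LM2}
Let $N$ be a powerful $p$-group and let $N_k$ be the subgroup generated by its $p^k$th powers. Then $N_1=\Phi(N)$, and $x\mapsto x^{p^k}$ induces a surjective homomorphism $\pi_k:N/N_1\to N_k/N_{k+1}$.
\end{theo}

Let $N$ be a powerful normal subgroup of a finite $p$-group $G$, and put $s=d(N)$. The $p$-group $G$ stabilizes a complete flag in the $\F_p$-vector space $N/N^p$. We can therefore choose generators $g_1,\dots,g_s$ of $N$ such that each of the subgroups
$$W_j=\langle g_{j+1},\dots,g_s\rangle N^p\qquad(0\leq j\leq s)$$
is normal in $G$. We call $(g_1,\dots,g_s)$ a \emph{flag basis} of $N$.

\begin{lemm}\label{series}
There is a descending chain of normal subgroups of $G$, from $N^p$ to $\{1\}$, with the following property. If $M\supset M'$ are consecutive terms, then $M/M'$ is central of order $p$ in $G/M'$, and there are $k\geq1$ and $j\in\{1,\dots,s\}$ such that $M/M'$ is generated by the class of $y^{p^k}$ for \emph{every} $y\in g_jN^p$.
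\end{lemm}

\begin{proof}
For $k\geq1$, let $N_{k,j}$ be the inverse image in $N_k$ of $\pi_k(W_j/N_1)$. It is normal in $G$ because $\pi_k$ commutes with conjugation, and
$$N_k=N_{k,0}\supseteq N_{k,1}\supseteq\dots\supseteq N_{k,s}=N_{k+1}.$$
The factor $N_{k,j-1}/N_{k,j}$ has order $1$ or $p$. It is generated by the image of $\pi_k(g_jN_1)$, which is the class of $y^{p^k}$ for every $y\in g_jN_1$. A normal subgroup of order $p$ of a $p$-group is central. It remains to delete repetitions.
\end{proof}

\begin{rema}\label{top}
Let $G$ be a non-trivial $p$-group of rank $r$, with $d=d(G)$, and take $N$ as in Theorem \ref{LM1}. Then $s\leq r$ and $N^p\subset\Phi(G)$. So there is a chain of normal subgroups
$$\Phi(G)=G_d\supset G_{d+1}\supset\dots\supset G_n=N^p,\qquad[G:G_k]=p^k,$$
with $n\leq r\lceil\log_2r\rceil+r$. Each $G_{k-1}/G_k$ is central in $G/G_k$.
\end{rema}

\part{Arithmetic results}\label{partII}

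We fix some notation.
\begin{itemize}
\item $\GQ$ is the absolute Galois group of $\Q$. Homomorphisms from it are continuous.
\item $e$ is an odd integer divisible by $p$. In the applications it is the exponent of the group to be realized.
\item A \emph{marked prime} is a prime $q\equiv1\pmod e$ together with: a non-zero character $\chi_q:\GQ\to\F_p$ of conductor $q$; a decomposition group $D_q$; an inertia element $\tau_q\in D_q$ with $\chi_q(\tau_q)=1$; and a Frobenius element $\varphi_q\in D_q$ with $\chi_q(\varphi_q)=0$. The last two exist because $q$ is totally ramified in $\Q(\mu_q)$. A marking is relative to $p$.
\item The maximal pro-$p$ quotient of $D_q$ has generators $\tau_q,\varphi_q$ and the single relation $\varphi_q\tau_q\varphi_q^{-1}=\tau_q^q$.
\item The \emph{linking number} of two marked primes is $\ell(v,q)=\chi_q(\varphi_v)\in\F_p$. Note that $\ell(q,q)=0$.
\end{itemize}

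\section{Primes with prescribed Frobenius and linking numbers}

The next lemma is the disjointness argument of the Scholz--Reichardt method \cite[\S2.1]{Serre}. We allow an arbitrary Frobenius element, where the classical proof takes a split prime.

\begin{lemm}\label{chebotarev}
Let $S$ be a finite set of marked primes, and let $\psi:\GQ\twoheadrightarrow H$ be a surjection onto a finite $p$-group, unramified outside $S$. Let $h\in H$ and $(c_v)\in\F_p^S$. Then there are infinitely many primes $q\equiv1\pmod e$, not in $S$, that can be marked so that
$$\psi(\varphi_q)=h\qquad\text{and}\qquad\ell(v,q)=c_v\quad(v\in S).$$
If such data are given for several prime divisors $p$ of $e$, the same $q$ can be used for all of them.
\end{lemm}

\begin{proof}
Put $F=\Q(\mu_e)$ and $R=F(\sqrt[p]{v}:v\in S)$, and let $E$ be the fixed field of $\ker\psi$. No prime ramifies in both $E$ and $F$, so $\Gal(EF/\Q)=H\times\Gal(F/\Q)$. The primes of $S$ are unramified in $F$, so they are independent in $F^\times/F^{\times p}$ and $\Gal(R/F)\simeq\mu_p^S$.

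Complex conjugation acts trivially on $\Gal(EF/F)$, since $H$ has odd order, and by inversion on $\Gal(R/F)$. As $p$ is odd, $EF\cap R=F$. Fix a primitive $p$th root of unity $\zeta$. There is then an element $\sigma\in\Gal(ER/F)$ which restricts to $h$ on $E$ and multiplies each $\sqrt[p]{v}$ by $\zeta^{c_v}$.

By the Chebotarev density theorem, infinitely many primes $q$ are unramified in $ER$ and lie under a prime $\mathfrak Q$ with Frobenius $\sigma$. For such a prime, $q\equiv1\pmod e$ and $v^{(q-1)/p}\equiv\zeta^{c_v}\pmod{\mathfrak Q}$. Take $D_q$ above $\mathfrak Q$, and define $\chi_q$ on $(\Z/q\Z)^\times=\Gal(\Q(\mu_q)/\Q)$ by
$$x^{(q-1)/p}\equiv\zeta^{\chi_q(x)}\pmod{\mathfrak Q}.$$
Then $\psi(\varphi_q)=h$ and $\ell(v,q)=\chi_q(v)=c_v$.

For different $p$ the extensions $ER/F$ have coprime degrees, so the elements $\sigma$ can be prescribed simultaneously.
\end{proof}

\begin{coro}[Compare \cite{Labute}]\label{matrix}
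Let $V$ be a finite set. For each prime $p\mid e$, let $L_p$ be a $V\times V$ matrix over $\F_p$ with zero diagonal. Then there are distinct primes $q_v\equiv1\pmod e$, $v\in V$, which for each $p$ can be marked so that $\ell(q_v,q_w)=L_p(v,w)$.
\end{coro}

\begin{proof}
Choose the primes one after the other. If $S$ is the set already chosen, apply Lemma \ref{chebotarev} to the surjection $\psi=(\chi_v)_{v\in S}$ onto $\F_p^S$. The element $h$ prescribes the new row, and $(c_v)$ the new column.
\end{proof}

\section{Lifting with cyclic decomposition groups}

In this section $H$ is a finite $p$-group of exponent dividing $e$, and $z\in H$ is central of order $p$.

\subsection{Preparation}

Given $\trho:\GQ\to H$ and a character $\chi:\GQ\to\F_p$, the \emph{twist} of $\trho$ by $\chi$ is the homomorphism $\trho z^\chi$. It agrees with $\trho$ modulo $\langle z\rangle$. We will constantly use the following fact.

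\begin{quote}
Twisting by $c\chi_q$ multiplies $\trho(\tau_q)$ by $z^c$ and multiplies each $\trho(\varphi_v)$ by $z^{c\,\ell(v,q)}$. It does not change $\trho$ on the inertia groups at primes other than $q$.
\end{quote}

\begin{lemm}[\cite{Serre}, \S2.1]\label{lift}
Let $S$ be a finite set of marked primes. Let $\rho:\GQ\to H/\langle z\rangle$ be unramified outside $S$, with $\rho(D_q)$ cyclic for all $q\in S$. Then $\rho$ has a lift $\GQ\to H$ unramified outside $S$.
\end{lemm}

\begin{proof}
We recall the argument. For $q\in S$, lift a generator of $\rho(D_q)$ to $h\in H$, and send $\tau_q$ and $\varphi_q$ to the appropriate powers of $h$. This respects the local relation because $h^{q-1}=1$. At a prime outside $S$ there is an unramified local lift, and at the infinite place $\rho$ is trivial.

The map $H^2(\Q,\F_p)\to\prod_vH^2(\Q_v,\F_p)$ is injective, as one sees by restricting to $\Q(\mu_p)$ and applying the Hasse principle for the Brauer group. So a global lift $\rho'$ exists. At a prime $v\notin S$ it differs from an unramified local lift by a character $\eta_v$ of $D_v$, which is unramified for almost all $v$. By class field theory the abelianization of $\GQ$ is the product of the local abelian inertia groups $\Z_v^\times$. Hence some $\eta:\GQ\to\F_p$ agrees with $\eta_v$ on inertia for every $v\notin S$. Twist $\rho'$ by $-\eta$.
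\end{proof}

\subsection{Frames}

\begin{defi}
A \emph{frame} is a triple $(B,A,T)$ of disjoint finite sets of marked primes, with a total order on $A$, such that
$$\ell(a,a')=0\quad(a,a'\in A,\ a\leq a'),\qquad\quad\ell(a,t)=0\quad(a\in A,\ t\in T).$$
A homomorphism $\rho$ from $\GQ$ to a finite $p$-group is \emph{adapted} to the frame if it is unramified outside $B\cup A\cup T$ and satisfies:
\begin{enumerate}
\item[(B)] $\rho(\varphi_b)\in\langle\rho(\tau_b)\rangle$ for all $b\in B$;
\item[(A)] $\rho(\tau_a)\in\langle\rho(\varphi_a)\rangle$ for all $a\in A$;
\item[(T)] $\rho(\tau_t)\in\langle\rho(\varphi_t)^p\rangle$ for all $t\in T$.
\end{enumerate}
\end{defi}

Condition (B) is that of Scholz. The other two can be lifted without new primes.

\begin{prop}\label{AT}
If $\rho:\GQ\to H/\langle z\rangle$ is adapted to $(B,A,T)$, then it has a lift $\trho:\GQ\to H$ which is unramified outside $B\cup A\cup T$ and satisfies {\rm(A)} and {\rm(T)}.
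\end{prop}

\begin{proof}
Start with the lift $\trho$ given by Lemma \ref{lift}, and go through $A$ in increasing order. At $a\in A$ we have $\trho(\tau_a)=\trho(\varphi_a)^\mu z^c$ for some integers $\mu$ and $c$. Twisting by $-c\chi_a$ removes the factor $z^c$ and does not change $\trho(\varphi_a)$. It does not change $\trho$ on $D_{a'}$ for $a'<a$, since $\ell(a',a)=0$. At the end, (A) holds.

For $t\in T$ we have likewise $\trho(\tau_t)=\trho(\varphi_t)^{p\mu}z^c$, and we twist by $-c\chi_t$. This does not change $\trho$ on $D_a$ for $a\in A$. For another prime $t'\in T$ it can only multiply $\trho(\varphi_{t'})$ by a power of $z$, which leaves $\trho(\varphi_{t'})^p$ unchanged.
\end{proof}

\part{Proof of the main results}\label{partIII}

\section{The strategy}

The three theorems rest on the next proposition. It says that a well-prepared realization of $G/N^p$ lifts all the way to $G$ with no further primes.

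\begin{prop}\label{key}
Let $G$ be a finite $p$-group of exponent dividing $e$, and let $N$ be a powerful normal subgroup with flag basis $(g_1,\dots,g_s)$. Let $\rho:\GQ\to G/N^p$ be adapted to a frame $(B,A,T)$. Suppose that for every $b\in B$ and every $j\in\{1,\dots,s\}$ one of the following holds:
\begin{enumerate}
\item[(i)] $\rho(\tau_b)=g_jN^p$;
\item[(ii)] there is $t\in T$ with $\rho(\varphi_t)=g_jN^p$, with $\ell(b,t)=1$, and with $\ell(b',t)=0$ for all $b'\in B\smallsetminus\{b\}$.
\end{enumerate}
Then $\rho$ lifts to a homomorphism $\GQ\to G$ adapted to the same frame. If $\rho$ is onto, so is the lift.
\end{prop}

\begin{proof}
We go down the chain of Lemma \ref{series}. Let $M\supset M'$ be consecutive terms, with associated integers $k\geq1$ and $j$. Suppose that $\rho$ has an adapted lift to $G/M$. Put $H=G/M'$ and let $z$ generate $M/M'$. By Proposition \ref{AT}, this lift has in turn a lift $\trho:\GQ\to H$ which is unramified outside $B\cup A\cup T$ and satisfies (A) and (T). We now restore (B), one prime at a time.

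Let $b\in B$, and write $\trho(\varphi_b)=\trho(\tau_b)^\lambda z^c$.

In case (i), Lemma \ref{series} shows that $\trho(\tau_b)^{p^k}$ generates $\langle z\rangle$. So (B) already holds at $b$.

In case (ii), twist by $-c\chi_t$. Then (B) holds at $b$, and $\trho$ is unchanged on $D_{b'}$ for $b'\in B\smallsetminus\{b\}$ and on $D_a$ for $a\in A$. Condition (T) is preserved at every $t'\neq t$, because neither $\trho(\tau_{t'})$ nor $\trho(\varphi_{t'})^p$ changes. At $t$ itself, $\trho(\varphi_t)$ is unchanged and $\trho(\tau_t)$ is multiplied by $z^{-c}$. Since $\trho(\varphi_t)$ lifts $g_jN^p$, Lemma \ref{series} gives
$$z\in\langle\trho(\varphi_t)^{p^k}\rangle\subset\langle\trho(\varphi_t)^p\rangle.$$
So (T) is preserved at $t$ as well.

Once all $b\in B$ have been treated, $\trho$ is adapted. The last assertion follows from $N^p\subset\Phi(G)$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

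Let $e$ be the exponent of $G$.

\subsection{When $G$ is a $p$-group}\label{pgroup}

In this subsection we only use that $e$ is an odd multiple of the exponent. Take $N$ and $G_d\supset\dots\supset G_n=N^p$ as in Remark \ref{top}. Fix a flag basis $(g_1,\dots,g_s)$ of $N$ and generators $x_1,\dots,x_d$ of $G$.

\medskip

\emph{Step 1: the Frattini quotient.} As in Corollary \ref{matrix}, choose a set $B=\{b_1,\dots,b_d\}$ of marked primes whose linking numbers all vanish. Put
\begin{equation}\label{frattini}
\rho_d=\prod_{i=1}^dx_i^{\chi_{b_i}}:\GQ\twoheadrightarrow G/\Phi(G).
\end{equation}
Then $\rho_d(\varphi_b)=1$ for $b\in B$, so $\rho_d$ is adapted to $(B,\emptyset,\emptyset)$.

\medskip

\emph{Step 2: down to $N^p$.} Let $d<k\leq n$. Suppose that $\rho_{k-1}:\GQ\twoheadrightarrow G/G_{k-1}$ is adapted to a frame $(B,A,\emptyset)$ with $|A|=k-1-d$. Let $z$ generate $G_{k-1}/G_k$, and let $\trho:\GQ\to G/G_k$ be a lift given by Proposition \ref{AT}. It is onto, because $G_{k-1}\subset\Phi(G)$. For $b\in B$ write $\trho(\varphi_b)=\trho(\tau_b)^{\lambda_b}z^{c_b}$. By Lemma \ref{chebotarev} there is a new marked prime $a$ such that
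$$\trho(\varphi_a)=z,\qquad\ell(b,a)=-c_b\quad(b\in B),\qquad\ell(a',a)=0\quad(a'\in A).$$
Add $a$ to $A$ as its largest element, which gives a frame, and put $\rho_k=\trho z^{\chi_a}$. Then $\rho_k$ satisfies (B). It satisfies (A) at the old primes, where it agrees with $\trho$, and at $a$, where $\rho_k(\tau_a)=\rho_k(\varphi_a)=z$.

We thus reach $\rho_n:\GQ\twoheadrightarrow G/N^p$, adapted to a frame $(B,A,\emptyset)$ with $|B|+|A|=n$.

\medskip

\emph{Step 3: from $N^p$ to $\{1\}$.} By Lemma \ref{chebotarev}, choose one after the other new marked primes $t_{ij}$, for $1\leq i\leq d$ and $1\leq j\leq s$, such that
$$\rho_n(\varphi_{t_{ij}})=g_jN^p,\qquad\ell(b_i,t_{ij})=1,\qquad\ell(v,t_{ij})=0\quad(v\in B\cup A,\ v\neq b_i).$$
Let $T$ be the set of these primes. Then $(B,A,T)$ is a frame, and $\rho_n$ is adapted to it because it is unramified at $T$. Condition (ii) of Proposition \ref{key} holds for all $b$ and $j$. We obtain a surjection $\GQ\twoheadrightarrow G$ ramified at no more than
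$$n+ds\leq r\lceil\log_2r\rceil+r+dr$$
primes. These primes do not divide $e$, so the ramification is tame.

\subsection{When $G$ is nilpotent}

The construction of \S\ref{pgroup} chooses its primes successively, each by one application of Lemma \ref{chebotarev}. Run it for all the Sylow subgroups of $G$ at the same time. By the last assertion of that lemma, the $i$th prime can be taken to be the same in all the constructions that need an $i$th prime.

The product of the resulting homomorphisms maps onto $G$, since the Sylow subgroups have coprime orders. The number of primes used is the maximum of the individual counts. Each Sylow subgroup has rank at most $r$ and at most $d$ generators, so Theorem \ref{thmA} follows. \qed

\section{Proof of Theorem \ref{thmB}}\label{proofB}

The inequality $\ram(G^{\times m})\geq dm$ was recalled in the introduction. For the reverse inequality we may replace $G$ by a $d$-generator powerful group of which it is a quotient. Multiplying the Sylow subgroups by elementary abelian groups, we may therefore assume that each of them has exactly $d$ generators.

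Let $e$ be the exponent of $G$. By Corollary \ref{matrix}, there are $dm$ primes $q_{\alpha,i}\equiv1\pmod e$, indexed by $\alpha\in\{1,\dots,m\}$ and $i\in\Z/d\Z$, such that for every $p\mid e$
\begin{equation}\label{pattern}
\ell(q_{\alpha,i},q_{\beta,u})=
\begin{cases}
1&\text{if $\alpha\neq\beta$ and $i+u\equiv\alpha\pmod d$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Let $S$ be the set of these primes. It is enough to treat each Sylow subgroup with this set $S$, so we now assume that $G$ is a $p$-group.

Take $N=G$, so that $N^p=\Phi(G)$. Any minimal generating set $(g_i)_{i\in\Z/d\Z}$ is a flag basis. Fix $\alpha$, and put
$$B=\{q_{\alpha,i}:i\in\Z/d\Z\},\qquad T=S\smallsetminus B,\qquad\rho^{(\alpha)}=\prod_ig_i^{\chi_{q_{\alpha,i}}}:\GQ\twoheadrightarrow G/\Phi(G).$$
The map $\rho^{(\alpha)}$ kills $\varphi_b$ for $b\in B$ and is unramified outside $B$. So it is adapted to the frame $(B,\emptyset,T)$.

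Let us check the hypothesis of Proposition \ref{key} for $b=q_{\alpha,i}$ and $j\in\Z/d\Z$. If $j=i$, then (i) holds. Suppose $j\neq i$, and put $u=\alpha-i$. As $m\geq d$, there is $\beta\in\{1,\dots,m\}$ with $\beta\equiv j+u\pmod d$, and $\beta\neq\alpha$ because $j\neq i$. Take $t=q_{\beta,u}$. By \eqref{pattern}:
\begin{itemize}
\item $\ell(q_{\alpha,i'},t)$ equals $1$ for $i'=i$ and $0$ otherwise;
\item $\ell(t,q_{\alpha,j'})$ equals $1$ for $j'=j$ and $0$ otherwise, so that $\rho^{(\alpha)}(\varphi_t)=g_j\Phi(G)$.
\end{itemize}
Thus (ii) holds.

Hence each $\rho^{(\alpha)}$ lifts to a homomorphism $\GQ\to G$ unramified outside $S$. Together these lifts give a homomorphism $\GQ\to G^{\times m}$. On the Frattini quotient it is given by the $dm$ independent characters $\chi_q$, $q\in S$, so it is onto. This proves $\ram(G^{\times m})=dm$. Taking $m=d$ and projecting to one factor gives $\ram(G)\leq d^2$. \qed

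\section{Proof of Theorem \ref{thmC}}

In \S\ref{proofB} one prime could serve several factors, because all the conditions imposed on it were linking numbers. Steps 2 and 3 of \S\ref{pgroup} are not of this kind: they prescribe Frobenius elements in non-abelian fields. We first remove this defect, at the price of many more primes.

\subsection{A matrix of linking numbers that forces $G$ to occur}\label{force}

Let $G$ be a non-trivial $p$-group of rank at most $r$ and of exponent dividing $e$. Keep the notation $d$, $N$, $G_k$, $n$, $s$, $g_j$, $x_i$ of \S\ref{pgroup}, and write $g_j\equiv\prod_{h=1}^dx_h^{\epsilon_{jh}}\pmod{\Phi(G)}$.

We define a finite set of symbols
$$V=B\sqcup T\sqcup P_{d+1}\sqcup\dots\sqcup P_n.$$
Put $B=\{b_1,\dots,b_n\}$ and $T=\{t_{ij}:1\leq i\leq n,\ 1\leq j\leq s\}$. The sets $P_k$ are defined for $k=n,n-1,\dots,d+1$, in that order, by
$$C_k=B\cup T\cup\bigcup_{l>k}P_l,\qquad P_k=\{a_{k,X}:X\subset C_k,\ 1\leq|X|\leq2\}.$$
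We also put $C_d=V$. Since $n$ and $s$ are bounded in terms of $r$, we have $|V|\leq w$ for an integer $w=w(r)$ that does not depend on $G$ or on $p$.

Let $L$ be the $V\times V$ matrix over $\F_p$ whose entries are zero except for the following:
\begin{align*}
L(b_i,t_{ij})&=1, & L(t_{ij},b_h)&=\epsilon_{jh}\quad(h\leq d),\\
L(c,a_{k,X})&=1\quad(c\in X), & L(a,b_k)&=1\quad(k>d,\ a\in P_k).
\end{align*}
Its diagonal is zero.

\begin{lemm}\label{quadric}
Let $C$ be a non-empty finite set. Divide into two classes the characteristic vectors $\mathbf 1_X\in\F_p^C$ of the subsets $X$ with $1\leq|X|\leq2$. Then one of the two classes spans $\F_p^C$.
\end{lemm}

\begin{proof}
Otherwise the product of two non-zero linear forms would vanish at all the $\mathbf 1_X$. But a quadratic form that vanishes at all these vectors has all its coefficients equal to zero.
\end{proof}

\begin{prop}\label{forced}
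Suppose that the elements of $V$ are distinct marked primes with $\ell(v,v')=L(v,v')$. Then the map $\rho_d$ defined by \eqref{frattini} lifts to a homomorphism $\GQ\to G$ unramified outside $V$.
\end{prop}

\begin{proof}
Put $A_k=P_{d+1}\cup\dots\cup P_k$, ordered so that $P_l$ precedes $P_{l+1}$. If $a,a'\in A_n$ and $\ell(a,a')\neq0$, then $a$ belongs to a later set $P_l$ than $a'$. Also $\ell(a,t)=0$ for $a\in A_n$ and $t\in T$. So $(B,A_k,\emptyset)$ and $(B,A_n,T)$ are frames.

Define $y:V\to G$ by $y(t_{ij})=g_j$ and $y(c)=1$ for $c\notin T$. For $d\leq k\leq n$ we construct a lift $\rho_k:\GQ\to G/G_k$ of $\rho_d$, adapted to $(B,A_k,\emptyset)$, such that
\begin{equation}\label{target}
\rho_k(\varphi_c)=y(c)G_k\qquad(c\in C_k).
\end{equation}
Note that \eqref{target} implies (B). For $k=d$, it holds by the definition of the columns $b_1,\dots,b_d$ of $L$.

Let $k>d$, and let $z$ generate $G_{k-1}/G_k$. Let $\trho$ be a lift of $\rho_{k-1}$ given by Proposition \ref{AT}. It is unramified at $P_k$. Since $P_k\subset C_{k-1}$, we have $\trho(\varphi_a)\in\langle z\rangle$ for all $a\in P_k$. Call $a\in P_k$ \emph{active} if $\trho(\varphi_a)\neq1$.

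We may assume that the vectors $\mathbf 1_X$ with $a_{k,X}$ active span $\F_p^{C_k}$. Indeed, if they do not, then by Lemma \ref{quadric} the vectors of the inactive primes do. In that case we twist by $\chi_{b_k}$. This multiplies $\trho(\varphi_a)$ by $z$ for every $a\in P_k$, so all the inactive primes become active. It does not change $\trho$ on $D_a$ for $a\in A_{k-1}$.

For $c\in C_k$, write $\trho(\varphi_c)=y(c)z^{f(c)}$ in $G/G_k$. If $a=a_{k,X}$, the vector $(\ell(c,a))_{c\in C_k}$ is $\mathbf 1_X$. So there is a linear combination $\chi$ of the $\chi_a$, with $a$ active, such that $\chi(\varphi_c)=-f(c)$ for all $c\in C_k$. Put $\rho_k=\trho z^\chi$. Then \eqref{target} holds, and $\rho_k$ is unramified outside $B\cup A_k$.

It remains to check (A). The character $\chi$ vanishes on $D_a$ for $a\in A_{k-1}$, and on $\varphi_a$ for $a\in P_k$. So (A) still holds on $A_{k-1}$. At an active prime $a$ we have $\rho_k(\tau_a)\in\langle z\rangle=\langle\rho_k(\varphi_a)\rangle$. At an inactive prime $\rho_k$ is unramified. This completes the induction.

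The map $\rho_n$ is unramified at $T$, so it is adapted to $(B,A_n,T)$. By \eqref{target} and the definition of $L$, the prime $t_{ij}$ satisfies condition (ii) of Proposition \ref{key} for $b_i$ and $j$. That proposition gives the required lift.
\end{proof}

\subsection{Sharing the primes among the factors}

Put $m(r)=2^{w+1}$. Let $G$ be a non-trivial nilpotent group of odd order, of rank at most $r$ and of exponent $e$, and let $m\geq m(r)$. Consider the set
$$I=\Z/m\Z\times\{1,\dots,d(G)\}.$$
We call $\{\alpha\}\times\{1,\dots,d(G)\}$ the \emph{block} $\alpha$.

Fix $p\mid e$. Let $G(p)$ be the Sylow $p$-subgroup of $G$, put $d_p=d(G(p))$, and let $(V,L)$ be attached to $G(p)$ as in \S\ref{force}. List the elements of $V$ other than $b_1,\dots,b_{d_p}$ as $v_1,v_2,\dots$; there are at most $w$ of them. For $\alpha\in\Z/m\Z$ define $\iota_\alpha:V\to I$ by
$$\iota_\alpha(b_i)=(\alpha,i)\quad(i\leq d_p),\qquad\iota_\alpha(v_h)=(\alpha+2^h-1,\,1).$$

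The integers $2^h-2^{h'}$, for $h\neq h'$ in $\{0,\dots,w\}$, are distinct, non-zero, and less than $2^w$ in absolute value. So they remain distinct and non-zero modulo $m$. It follows that $\iota_\alpha$ is injective.

Moreover, two distinct elements of $I$ lie together in $\iota_\alpha(V)$ for at most one $\alpha$. Indeed, if they are in the same block, then this block is $\alpha$. If they are in different blocks, the difference of the two blocks determines $h$ and $h'$, hence $\alpha$. There is therefore an $I\times I$ matrix $L_p$ with zero diagonal such that
$$L_p\big(\iota_\alpha(v),\iota_\alpha(v')\big)=L(v,v')\qquad\text{for all }\alpha,v,v'.$$

By Corollary \ref{matrix}, there is a set $S=\{q_{\alpha,i}\}$ of primes indexed by $I$ which realizes all the matrices $L_p$. For each $p$ and each $\alpha$, Proposition \ref{forced} gives a homomorphism $\GQ\to G(p)$ unramified outside $S$. On the Frattini quotient it is given by the characters of $q_{\alpha,1},\dots,q_{\alpha,d_p}$. As $\alpha$ varies these characters are independent, so we obtain a surjection onto $G(p)^{\times m}$.

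Taking the product over $p$ gives a tame realization of $G^{\times m}$ unramified outside $S$. Since $|S|=m\,d(G)=d(G^{\times m})$, Theorem \ref{thmC} is proved. \qed

\section{Applications}

\subsection{Analytic groups}

We can now prove the two remaining statements of the first two sections.

\begin{itemize}
\item A $p$-adic analytic pro-$p$ group has finite rank \cite[Chapter 8]{DDMS}, and this bounds the rank of each of its finite quotients. So Corollary \ref{analytic} follows from Theorem \ref{thmA}.
\item For $p$ odd, $\Gamma_n^p$ is the kernel of reduction modulo $p^2$. Hence $\Gamma_n$ is powerful with $d(\Gamma_n)=3$, and the theorem of \S\ref{sample} is the case $m=d=3$ of Theorem \ref{thmB}.
\end{itemize}

\subsection{One set of primes for many groups}

The matrix \eqref{pattern} does not depend on the group. So the proof of Theorem \ref{thmB} gives the following statement.

\begin{coro}
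Let $p$ be odd and let $d,\nu\geq1$. There are infinitely many sets $S$ of $d^2$ primes congruent to $1$ modulo $p^\nu$ with the following property: every powerful $p$-group with at most $d$ generators and of exponent at most $p^\nu$ is the Galois group of an extension of $\Q$ unramified outside $S$.
\end{coro}

\begin{rema}
The linking numbers of these sets are prescribed modulo $p$ only, and $\nu$ enters solely through the congruences $q\equiv1\pmod{p^\nu}$. No prime satisfies them for all $\nu$. This is why the construction produces no infinite analytic extension, in agreement with \S\ref{motivation}.
\end{rema}

\end{document}
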